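\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\hh}{\mathbf h}
\DeclareMathOperator{\ann}{Ann}

\title{The Order of Moment Relaxations for Real Radicals}
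\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the least order $d^*$ at which the annihilator of a generic positive linear functional generates the real radical of an ideal $I$. Let $I$ be given by equations of degree at most $D$ in $n$ variables. We prove that
\[
\max(\beta,e)\le d^*\le \beta+(m+1)e+(n+1)D+1 .
\]
Here $\beta$ is the generating degree of the real radical, $m$ is the dimension of the non-real part of the complex variety, and $e$ is the degree needed to write one nontrivial sum of squares relation on each subvariety of that part. These three numbers depend only on the complex zero set.

When $m\le 1$, the real radical is recovered in degree $t$ at order $t+3(n+1)D+2$, whatever the dimensions and multiplicities of the real components. This is optimal up to a constant factor, whereas Real Nullstellensatz certificates for such ideals can require exponential degree. Binomial ideals have a polynomial bound as well. For arbitrary ideals we leave a polynomial bound open, and we show that for $t=D$ it is equivalent to a polynomial degree bound in Hilbert's 17th problem.
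\end{abstract}

\section{Introduction}

A system of real polynomial equations may have multiple components, embedded components and components with few real points. None of this structure is visible in its real solutions. The real radical $\sqrt[\R]{I}$ of the ideal $I$ of the system discards it, and one would like to compute this ideal at a cost which does not depend on what is discarded.

Symbolic algorithms for this problem are given for instance in \cite{BN,SYZ}. Lasserre, Laurent and Rostalski \cite{LLR} introduced a numerical method based on kernels of moment matrices, for systems with finitely many real solutions. It was combined with border bases in \cite{LLMRT} and adapted to sparse systems in \cite{BB}. Real varieties of positive dimension are treated in \cite{Ros,MWZ,WRW,BM}.

The algorithm of Baldi and Mourrain rests on the following statement \cite[th.~3.3]{BM}, which goes back to \cite{LLR,Ros}: if $\sigma^*$ is a generic element of the moment relaxation of order $d$, then its annihilator generates $\sqrt[\R]{I}$ for $d$ large enough. The proof applies $\sigma^*$ to identities provided by the Real Nullstellensatz. It becomes effective with the bounds of Lombardi, Perrucci and Roy \cite{LPR}, which are towers of five exponentials. No improvement of these bounds can give a subexponential order in this way, since the identities may require exponential degree \cite{GV}.

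We estimate the order without using these identities. For $n$ variables and equations of degree at most $D$, Theorem~\ref{thm:main} shows that the annihilator agrees with $\sqrt[\R]{I}$ in degree $t$ as soon as
\[
d\ge t+(n+1)D+e_\Sigma+1 .
\]
The number $e_\Sigma$, defined in Section~\ref{sec:var}, depends only on the complex zero set of $I$. It is zero when the real points are Zariski dense. Thus multiplicities, embedded components and solutions at infinity together cost at most $(n+1)D+1$. In Section~\ref{sec:mom} we show that the term $e_\Sigma$ is necessary, up to a factor at most $n$.

The main ingredient, constructed in Section~\ref{sec:filt}, is a chain of ideal sheaves of small Castelnuovo--Mumford regularity. The chain can be very long, but we show in Section~\ref{sec:order} that positivity lets us move along it without increasing the degree. Its terms are multiplier ideals. Their use for degree bounds, together with the Koszul argument of Proposition~\ref{prop:chain}, is due to Ein and Lazarsfeld \cite{EL}. Chains of multiplier ideals are studied in \cite{ELSV}, and the perturbation which separates their jumps is the usual one of Kawamata and Shokurov.

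In Section~\ref{sec:nonreal} we make the bound explicit. The order $t+3(n+1)D+2$ suffices if all non-real components are points or curves, and the order $t+(n^2+n+1)D+1$ suffices for binomial ideals. We also compare the worst case over all ideals with Hilbert's 17th problem.

Section~\ref{sec:ex} shows by examples that the linear bounds are optimal up to a constant factor, and states what remains open.

\section{Varieties and relations}\label{sec:var}

Let $P=\R[x_1,\dots,x_n]$. For $A\subset P$, we write $A_k$ for the set of elements of $A$ of degree at most $k$. Throughout, $D\ge1$, the polynomials $\hh=\{h_1,\dots,h_s\}\subset P_D$ are not all zero, and
\[
I=(\hh),\qquad J=\sqrt[\R]{I},\qquad V=\cV_\CC(I),\qquad W=\cV_\CC(J),\qquad \kappa=(n+1)D .
\]
By the Real Nullstellensatz \cite[\S4.1]{BCR}, $J$ is the vanishing ideal of $V\cap\R^n$, and $W$ is the Zariski closure of this set. We denote by $\beta$ the least integer such that $J_\beta$ generates $J$. We put $m=\dim(V\setminus W)\le n-1$, with $m=-1$ if $V=W$.

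A \emph{subvariety} $Z$ is the zero set in $\CC^n$ of a prime ideal $\cI(Z)$ of $P$. It is irreducible over $\R$, but may split into two conjugate parts over $\CC$.

\begin{definition}
A \emph{relation of degree $k$} modulo an ideal $\mathfrak a\subset P$ is a family $a_1,\dots,a_r\in P_k$, not all in $\mathfrak a$, such that $a_1^2+\dots+a_r^2\in\mathfrak a$. For a subvariety $Z$, let $e(Z)$ be the least degree of a relation modulo $\cI(Z)$, or $\infty$ if there is none. We set
\[
e_j=\sup\{e(Z)\mid Z\subset V,\ Z\not\subset W,\ \dim Z=j\},\qquad e=\max_j e_j,\qquad e_\Sigma=\sum_j e_j ,
\]
where $e_j=0$ if there is no such $Z$.
\end{definition}

Thus $e\le e_\Sigma\le(m+1)e$. These numbers are finite by Proposition~\ref{prop:lower} below. We will use the following standard separation argument.

\begin{lemma}\label{lem:sep}
If there is no relation of degree $k$ modulo $\mathfrak a$, then some linear functional $\sigma$ on $P_{2k}$ vanishes on $\mathfrak a_{2k}$ and satisfies $\sigma(p^2)>0$ for all $p\in P_k\setminus\mathfrak a$.
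\end{lemma}

\begin{proof}
Fix a norm on $P_k/\mathfrak a_k$. The convex hull of the squares of its unit vectors is a compact subset of $P_{2k}/\mathfrak a_{2k}$. By hypothesis it does not contain $0$, so some linear functional is positive on it.
\end{proof}

\section{Moment relaxations}\label{sec:mom}

\subsection{Truncated annihilators}

A linear functional $\sigma$ on $P_{2d}$ is \emph{positive} if $\sigma(p^2)\ge0$ for all $p\in P_d$. For $t\le d$, its annihilator in degree $t$ is
\[
\ann_t(\sigma)=\{p\in P_t\mid \sigma(pq)=0\ \ \forall q\in P_t\}=\{p\in P_t\mid\sigma(p^2)=0\}.
\]
The two sets are equal by the Cauchy--Schwarz inequality. In particular $\ann_t(\sigma)=\ann_d(\sigma)\cap P_t$. The next lemma is well known, see e.g.\ \cite{LLR}.

\begin{lemma}\label{lem:ideal}
Let $\sigma$ be positive on $P_{2d}$. If $p\in\ann_k(\sigma)$, $q\in P_l$ and $k+l\le d-1$, then $pq\in\ann_d(\sigma)$.
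\end{lemma}

\begin{proof}
By linearity and induction we may assume that $q=x_i$ and $k\le d-2$. Then $x_i^2p\in P_d$, so that $\sigma((x_ip)^2)=\sigma(p\cdot x_i^2p)=0$.
\end{proof}

\subsection{Generic elements and the least order}

Let $\langle\hh\rangle_k=\sum_iP_{k-\deg h_i}\,h_i$. The \emph{moment relaxation of order $d$} is the cone $\cL_{2d}(\pm\hh)$ of positive functionals on $P_{2d}$ which vanish on $\langle\hh\rangle_{2d}$. An element $\sigma^*$ is \emph{generic} if $\ann_d(\sigma^*)$ has minimal dimension. The annihilator of a sum of positive functionals is the intersection of their annihilators. Hence, for generic $\sigma^*$,
\[
\ann_d(\sigma^*)=\cN_d:=\bigcap_{\sigma\in\cL_{2d}(\pm\hh)}\ann_d(\sigma).
\]
Restriction of functionals gives $\cN_d\subset\cN_{d+1}$. Evaluations at real solutions give $\cN_d\subset J$. Finally, $\hh\subset\cN_d$ for $d\ge D$.

\begin{theorem}[{\cite[th.~3.3]{BM}}]\label{thm:BM}
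For $d$ large enough, $(\cN_d)=J$.
\end{theorem}

We denote by $d^*$ the least such $d$.

\begin{proposition}\label{prop:lower}
If $\cV_\CC(\cN_d)=W$, then $d\ge e$. In particular $d^*\ge\max(\beta,e)$.
\end{proposition}

\begin{proof}
If $d<e$, there is a subvariety $Z\subset V$ with $Z\not\subset W$ and $e(Z)>d$. Lemma~\ref{lem:sep} gives $\sigma\in\cL_{2d}(\pm\hh)$ with $\ann_d(\sigma)=\cI(Z)_d$. Then $Z\subset\cV_\CC(\cN_d)$, so that $\cV_\CC(\cN_d)\ne W$. The inequality $d^*\ge\beta$ holds because $\cN_d\subset J_d$.
\end{proof}

\section{Filtrations of bounded regularity}\label{sec:filt}

\subsection{Regularity and vanishing}

We work on $\PP=\PP^n_\R$, with hyperplane at infinity $\{x_0=0\}$. All schemes and sheaves are defined over $\R$. Homogenization in degree $k$ identifies $P_k$ with $H^0(\cO_\PP(k))$. For an ideal sheaf $\cJ$, we write
\[
\cJ[k]=H^0(\cJ(k))\subset P_k .
\]
We have $P_l\cdot\cJ[k]\subset\cJ[k+l]$, and in particular $\cJ[k]\subset\cJ[k+1]$.

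A coherent sheaf $\cF$ on $\PP$ is \emph{$k$-regular} if $H^i(\cF(k-i))=0$ for all $i>0$. An extension of two $k$-regular sheaves is $k$-regular. A \emph{boundary} on a smooth variety is a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. The following two theorems are usually stated over $\CC$. They hold over $\R$ because cohomology commutes with field extension.

\begin{theorem}[{Mumford, \cite[th.~1.8.3]{Laz}}]\label{thm:mumford}
If $\cF$ is $k$-regular, then it is $(k+1)$-regular, $\cF(k)$ is globally generated, and $P_l\otimes H^0(\cF(k))\to H^0(\cF(k+l))$ is onto for all $l\ge0$.
\end{theorem}

\begin{theorem}[{Kawamata--Viehweg, \cite[th.~9.1.18]{Laz}}]\label{thm:KV}
Let $L$ be an integral divisor on a smooth projective variety $Y$. If $L\sim_\Q K_Y+\Delta+A$, where $\Delta$ is a boundary and $A$ is an ample $\Q$-divisor, then $H^i(Y,\cO_Y(L))=0$ for all $i>0$.
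\end{theorem}

\subsection{Adjoint sheaves}

We write $H$ for the pull-back of the hyperplane class to any variety mapping to $\PP$.

\begin{definition}
Let $Y$ be smooth, projective and irreducible over $\R$. Let $\nu\colon Y\to\PP$ be a morphism, and let $L$ be an integral divisor such that
\begin{equation}\label{eq:adj}
L+(k-n)H\sim_\Q K_Y+\Delta+A ,
\end{equation}
with $\Delta$ a boundary and $A$ ample. We call $\cF=\nu_*\cO_Y(L)$ an \emph{adjoint sheaf of level $k$ with center $Z=\nu(Y)$}.
\end{definition}

\begin{lemma}\label{lem:adj}
In this situation $R^i\nu_*\cO_Y(L)=0$ for $i>0$, and $\cF$ is $k$-regular. Moreover $\cF$ is a torsion-free $\cO_Z$-module, possibly zero.
\end{lemma}

\begin{proof}
As $H$ is nef, Theorem~\ref{thm:KV} gives $H^i(Y,\cO_Y(L+jH))=0$ for $i>0$ and $j\ge k-n$. For $j\gg0$, Serre's theorems and the Leray spectral sequence identify this group with the space of sections of the globally generated sheaf $R^i\nu_*\cO_Y(L)\otimes\cO_\PP(j)$. The higher direct images therefore vanish. It follows that $H^i(\cF(j))=0$ for $i>0$ and $j\ge k-n$, so $\cF$ is $k$-regular. The last claim holds because $Y$ is integral and dominates $Z$.
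\end{proof}

\begin{proposition}\label{prop:filt}
Let $\cF$ be an adjoint sheaf of level $k$ with center $Z$. Let $f_1,\dots,f_r$ be forms of degree $l$, not all zero on $Z$, and let $q\ge1$ be an integer. There is a filtration
\[
\cF=\cF_0\supset\cF_1\supset\dots\supset\cF_N
\]
with the following properties.
\begin{enumerate}
\item Each $\cF_i$ is an adjoint sheaf of level $k+ql$.
\item Each $\cF_{i-1}/\cF_i$ is an adjoint sheaf of level $k+ql$, with center in $Z\cap\{f_1=\dots=f_r=0\}$.
\item For a suitable choice of $(Y,\nu,L)$ defining $\cF$ and satisfying \eqref{eq:adj}, the $f_i$ generate an invertible ideal $\cO_Y(-F)$, and $\cF_N=\nu_*\cO_Y(L-qF)$.
\end{enumerate}
If $r=q=1$, then $\cF_N$ is the image of the injective map $f_1\colon\cF(-l)\to\cF$.
\end{proposition}

\begin{proof}
We first change $Y$. By Hironaka's theorem there is a composition $\pi\colon Y'\to Y$ of blow-ups with smooth centers such that the $f_i$ generate an invertible ideal $\cO_{Y'}(-F)$, and such that $F$, $\pi^*\Delta$ and the exceptional divisors together have simple normal crossing support. Write
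\[
K_{Y'}+\Gamma=\pi^*(K_Y+\Delta).
\]
Since $\Delta$ is a boundary, all coefficients of $\Gamma$ are less than $1$ \cite[cor.~2.31]{KM}. Thus $-\lfloor\Gamma\rfloor$ is effective and exceptional, and $L'=\pi^*L-\lfloor\Gamma\rfloor$ satisfies $\pi_*\cO_{Y'}(L')=\cO_Y(L)$. Choose a small effective exceptional $\Q$-divisor $B$ such that $\pi^*A-B$ is ample. With braces denoting fractional parts, we have
\[
L'+(k-n)H\sim_\Q K_{Y'}+(\{\Gamma\}+B)+(\pi^*A-B).
\]
This is again of the form \eqref{eq:adj}. We may therefore assume that $F$ is a divisor on $Y$ and that $\Delta+F$ has simple normal crossing support. The divisor $M=lH-F$ is globally generated by the $f_i$.

Let $\delta_E$ and $\mu_E>0$ be the coefficients in $\Delta$ and in $F$ of a prime component $E$ of $F$. Increase the $\delta_E$ by small general rational numbers, and subtract the same divisor from $A$. Then $A$ is still ample and $\Delta$ is still a boundary, while the sets $(\Z-\delta_E)/\mu_E$ are pairwise disjoint. Consequently, as $c$ increases from $0$ to $q$, the divisor $\lfloor\Delta+cF\rfloor$ increases from $0$ to $qF$ by one prime divisor at a time.

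For rational $c\in[0,q]$ put $L_c=L-\lfloor\Delta+cF\rfloor$. Then
\begin{equation}\label{eq:Lc}
L_c+(k+ql-n)H\sim_\Q K_Y+\{\Delta+cF\}+A_c,\qquad A_c=A+cM+(q-c)lH ,
\end{equation}
and $A_c$ is ample. We take for the $\cF_i$ the direct images of the successive sheaves $\cO_Y(L_c)$. This gives (i) and (iii).

Suppose that $E$ is added at the value $c$. By Lemma~\ref{lem:adj} we have $R^1\nu_*\cO_Y(L_c)=0$, and so the sequence
\[
0\to\nu_*\cO_Y(L_c)\to\nu_*\cO_Y(L_c+E)\to\nu_*\cO_E(L_c+E)\to0
\]
is exact. The smooth divisor $E$ does not occur in $\{\Delta+cF\}$, which therefore restricts to a boundary on $E$. By \eqref{eq:Lc} and adjunction,
\[
(L_c+E)|_E+(k+ql-n)H\sim_\Q K_E+\{\Delta+cF\}|_E+A_c|_E .
\]
The quotient is thus an adjoint sheaf of level $k+ql$ with center $\nu(E)$. The $f_i$ vanish on $\nu(E)$, which proves (ii).

If $r=q=1$, then $F$ is the divisor of $f_1$, and the last claim follows from the projection formula and Lemma~\ref{lem:adj}.
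\end{proof}

\subsection{The chain attached to the equations}

\begin{proposition}\label{prop:chain}
There are $\kappa$-regular ideal sheaves $\cO_\PP=\cJ_0\supset\dots\supset\cJ_N$ such that:
\begin{enumerate}
\item each $\cJ_{i-1}/\cJ_i$ is an adjoint sheaf of level $\kappa$ with center in $V\cup\{x_0=0\}$;
\item $\cJ_N[\kappa]\subset\sum_iP_{nD}\,h_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $-nH\sim K_\PP+H$, the sheaf $\cO_\PP$ is adjoint of level $0$. We apply Proposition~\ref{prop:filt} with $q=n+1$ to the $h_i$, viewed as forms of degree $D$. This gives the regularity and (i).

In that construction $Y$ has dimension $n$, and $\cJ_N[\kappa]=H^0(Y,\cO_Y(L+(n+1)M))$ with $M=DH-F$. Take $n+1$ general real linear combinations of the $h_i$. As sections of $\cO_Y(M)$ they have no common zero, so their Koszul complex
\[
0\to\cO_Y(L)\to\dots\to\cO_Y(L+nM)^{\oplus(n+1)}\to\cO_Y(L+(n+1)M)\to0
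\]
is exact. For $j\ge0$ we have $L+jM\sim_\Q K_Y+\Delta+(A+nH+jM)$. By Theorem~\ref{thm:KV} no term has higher cohomology, and the complex is exact on global sections. Since $H^0(\cO_Y(L+nM))\subset H^0(\cO_Y(L+nDH))=P_{nD}$, we obtain (ii).
\end{proof}

\section{The order of convergence}\label{sec:order}

\subsection{A criterion for membership in the annihilator}

\begin{proposition}\label{prop:member}
Let $g\in P_t$. Let $\varepsilon_0,\dots,\varepsilon_{n-1}\ge0$ be integers such that $e(Z)\le\varepsilon_{\dim Z}$ for every subvariety $Z\subset V$ with $g\notin\cI(Z)$. Assume that
\[
d\ge t+\kappa+\varepsilon_0+\dots+\varepsilon_{n-1}+1 .
\]
If $\sigma$ is positive on $P_{2d}$ and $\hh\subset\ann_d(\sigma)$, then $g\in\ann_d(\sigma)$.
\end{proposition}

We fix these data until the end of the proof. Call an ideal sheaf $\cJ$ \emph{null} if
\[
\sigma(gu)=0\qquad\text{for all }u\in\cJ[2d-t-1].
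\]
Our aim is to show that $\cO_\PP$ is null. The following lemma is the reason why the length of the chain does not enter the bound.

\begin{lemma}\label{lem:null}
Let $\cJ$ be $k$-regular, with $0\le k\le d-t-1$. Then $\cJ$ is null if and only if $g\,\cJ[k]\subset\ann_d(\sigma)$.
\end{lemma}

\begin{proof}
Let $\cJ$ be null and $p\in\cJ[k]$. Then $gp^2\in\cJ[t+2k]\subset\cJ[2d-t-1]$, so that $\sigma((gp)^2)=0$.

Conversely, by Theorem~\ref{thm:mumford} the space $\cJ[2d-t-1]$ is spanned by the products $pqq'$ with $p\in\cJ[k]$, $q\in P_{d-t-1-k}$ and $q'\in P_d$. If $gp\in\ann_d(\sigma)$, then $gpq\in\ann_d(\sigma)$ by Lemma~\ref{lem:ideal}. Hence $\sigma(gpqq')=0$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\cJ\subset\cJ'$ be ideal sheaves, where $\cJ$ is null and $k$-regular for some $k\ge0$. Suppose that $\cF=\cJ'/\cJ$ is an adjoint sheaf of level $k$, whose center $Z\subset V\cup\{x_0=0\}$ has dimension $j$. If
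\begin{equation}\label{eq:budget}
t+k+\varepsilon_0+\dots+\varepsilon_j+1\le d ,
\end{equation}
then $\cJ'$ is null and $k$-regular.
\end{lemma}

\begin{proof}
The sheaf $\cJ'$ is $k$-regular, as an extension of $k$-regular sheaves. We prove that it is null by induction on $j$, for all $k$ at once.

\emph{First case: the form $x_0g$, of degree $t+1$, vanishes on $Z$.} This form then annihilates $\cF$. For $p\in\cJ'[k]$ we get $gp\in\cJ[t+1+k]$, and by \eqref{eq:budget}
\[
gp^2\in\cJ[t+1+2k]\subset\cJ[2d-t-1].
\]
Thus $\sigma((gp)^2)=0$, and $\cJ'$ is null by Lemma~\ref{lem:null}.

\emph{Second case: $x_0g$ does not vanish on $Z$.} Then $Z$ is the closure of a subvariety of $V$ on which $g$ is not identically zero. Put $l=\varepsilon_j$. By hypothesis there are $a_1,\dots,a_r\in P_l$ such that $\sum_ia_i^2$ vanishes on $Z$ and $a=a_1$ does not. The form $\sum_ia_i^2$, of degree $2l$, annihilates $\cF$. So for $p\in\cJ'[k]$ we have
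\[
gp^2\textstyle\sum_ia_i^2\in\cJ[t+2k+2l]\subset\cJ[2d-t-1].
\]
Therefore $\sum_i\sigma((ga_ip)^2)=0$. Every term is nonnegative, and so
\begin{equation}\label{eq:ga}
ga\,\cJ'[k]\subset\ann_d(\sigma).
\end{equation}

Let $\cJ''\subset\cJ'$ be the preimage of the image of $a\colon\cF(-l)\to\cF$. This map is injective, so there is an exact sequence
\[
0\to\cJ\to\cJ''\to\cF(-l)\to0 .
\]
In particular $\cJ''$ is $(k+l)$-regular. As $H^1(\cJ(k))=0$, the map $\cJ'[k]\to H^0(\cF(k))$ is onto, and hence
\[
\cJ''[k+l]=\cJ[k+l]+a\,\cJ'[k].
\]
Since $k+l\le d-t-1$, Lemma~\ref{lem:null} gives $g\,\cJ[k+l]\subset\ann_d(\sigma)$. With \eqref{eq:ga}, the same lemma shows that $\cJ''$ is null.

Now apply Proposition~\ref{prop:filt} to $\cF$ and the single form $a$, with $q=1$. Taking preimages in $\cJ'$, we get a chain of ideal sheaves from $\cJ''$ up to $\cJ'$. Its successive quotients are adjoint sheaves of level $k+l$ with centers in $Z\cap\{a=0\}$. If $j=0$, this set is empty and $\cJ''=\cJ'$. Otherwise each center has dimension $j'<j$, and \eqref{eq:budget} holds with $(k+l,j')$ in place of $(k,j)$. By the induction hypothesis the terms of the chain are successively null and $(k+l)$-regular. The last one is $\cJ'$.
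\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:member}]
Take the chain of Proposition~\ref{prop:chain}. Since $t+\kappa\le d-1$, part (ii) of that proposition and Lemma~\ref{lem:ideal} give $g\,\cJ_N[\kappa]\subset\ann_d(\sigma)$. So $\cJ_N$ is null by Lemma~\ref{lem:null}. All centers in the chain have dimension at most $n-1$. Lemma~\ref{lem:step} with $k=\kappa$ then shows that $\cJ_{N-1},\dots,\cJ_0=\cO_\PP$ are null. Taking $u=g$ gives $\sigma(g^2)=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\hh\subset P_D$ and $I=(\hh)$. Let $\sigma^*\in\cL_{2d}(\pm\hh)$ be generic and let $t\ge0$.
\begin{enumerate}
\item If $d\ge t+(n+1)D+1$, then $(\sqrt I)_t\subset\ann_t(\sigma^*)\subset(\sqrt[\R]{I})_t$.
\item If $d\ge t+(n+1)D+e_\Sigma+1$, then $\ann_t(\sigma^*)=(\sqrt[\R]{I})_t$.
\item The least order $d^*$ at which the annihilator generates $\sqrt[\R]{I}$ satisfies
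\[
\max(\beta,e)\le d^*\le\beta+e_\Sigma+(n+1)D+1\le\beta+(m+1)e+(n+1)D+1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We know that $\hh\subset\ann_d(\sigma^*)\subset J$ for $d\ge D$. If $g\in\sqrt I$, then $g$ vanishes on every subvariety of $V$, and Proposition~\ref{prop:member} applies with all $\varepsilon_j=0$. This proves (i). If $g\in J$, then a subvariety $Z$ with $g\notin\cI(Z)$ is not contained in $W$, and the proposition applies with $\varepsilon_j=e_j$. This proves (ii). Part (iii) follows from (ii) with $t=\beta$ and from Proposition~\ref{prop:lower}.
\end{proof}

When the real points are Zariski dense in $V$, we obtain $\beta\le d^*\le\beta+(n+1)D+1$.

\begin{remark}
The algorithm of \cite{BM} stops with polynomials $\mathbf k\subset P_{d_0}\cap\cN_{d_0+1}$ such that $\sqrt{(\mathbf k)}=J$. To conclude that the annihilator generates $J$, one must still exclude multiple and embedded components. Proposition~\ref{prop:member}, applied to $\mathbf k$ in place of $\hh$, gives $J_t\subset\cN_d$ for all $d\ge t+(n+1)d_0+1$, with no assumption on these components.
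\end{remark}

\section{Non-real components}\label{sec:nonreal}

We now bound the numbers $e_j$ in terms of $n$ and $D$.

\subsection{Points and curves}

A subvariety of dimension $0$ which is not in $W$ is a pair of conjugate non-real points. It satisfies a relation $(x_i-a)^2+b^2=0$ with $a,b\in\R$ and $b\ne0$. Hence $e_0\le1$.

For curves, sharp degree bounds for sums of squares certificates in terms of the degree, the arithmetic genus and the Hilbert function are due to Blekherman, Smith and Velasco \cite{BSV}. We need a variant which uses only a lower bound on one value of the Hilbert function.

\begin{lemma}\label{lem:curve}
Let $Z$ be a subvariety of dimension $1$ and degree $\delta$, with finitely many real points. Let $l\ge1$ and $U=P_l/\cI(Z)_l$. If $2\dim U>(l+1)\delta$, then $e(Z)\le l$.
\end{lemma}

\begin{proof}
Let $C$ be the normalization of the projective closure of $Z$. It is smooth and has finitely many real points, so it has none by the implicit function theorem. Put $R_i=H^0(\cO_C(i))$, which contains $P_i/\cI(Z)_i$.

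Assume that $e(Z)>l$. By Lemma~\ref{lem:sep} and linear extension, there is a functional $\lambda$ on $R_{2l}$ with $\lambda(u^2)>0$ for all nonzero $u\in U$. The sections in $x_0^2R_{l-1}$ have a common zero and those in $R_{l+1}$ do not, so $\dim R_{l+1}>\dim R_{l-1}$. Hence some nonzero $v\in R_{l+1}$ satisfies $\lambda(vR_{l-1})=0$.

Let $\Gamma$ be the zero scheme of $v$. The kernel of the restriction $R_{2l}\to H^0(\cO_\Gamma(2l))$ is $vR_{l-1}$. Thus $\lambda$ is induced by a functional $\lambda'$ on $H^0(\cO_\Gamma(2l))$. Consider the quadratic form $Q(u)=\lambda'(u^2)$ on $H^0(\cO_\Gamma(l))$, a real vector space of dimension $(l+1)\delta$. The space $U$ embeds in it, and $Q$ is positive definite on $U$.

All residue fields of $\Gamma$ are $\CC$. By Hensel's lemma there is $\iota\in H^0(\cO_\Gamma)$ with $\iota^2=-1$. Then $Q$ is negative definite on $\iota U$. So $U\cap\iota U=0$ and $2\dim U\le(l+1)\delta$, a contradiction.
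\end{proof}

The lower bound that we need on the Hilbert function is of the type proved by Chardin and Philippon \cite{CP}. Here it follows from the chain of Section~\ref{sec:filt}.

\begin{proposition}\label{prop:curve}
Let $Z$ be a component of $V$ of dimension $1$, irreducible over $\R$, with finitely many real points. Then $e(Z)\le2\kappa$.
\end{proposition}

\begin{proof}
Let $\bar Z$ be the projective closure of $Z$, let $\eta$ be its generic point and let $\delta$ be its degree. In the chain of Proposition~\ref{prop:chain}, the sheaf $\cJ_N(\kappa)$ is generated by global sections, and these vanish on $Z$. So there is a least index $i\ge1$ such that $\cJ_i$ is contained in the ideal sheaf of $\bar Z$.

The sheaf $\cJ_{i-1}$ is the unit ideal at $\eta$. Hence $\cF=\cJ_{i-1}/\cJ_i$ has a nonzero cyclic stalk at $\eta$. Its center contains $\bar Z$, and equals $\bar Z$ because $Z$ is a component of $V$. Thus $\cF$ is a torsion-free $\cO_{\bar Z}$-module of rank one. The natural map $\cF\to\cO_{\bar Z}$ is an isomorphism at $\eta$, and is therefore injective.

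As $\cF$ is $\kappa$-regular, $\chi(\cF(\kappa-1))=h^0(\cF(\kappa-1))\ge0$. Its Hilbert polynomial has slope $\delta$, and so
\[
h^0(\cF(2\kappa))\ge\chi(\cF(2\kappa))\ge(\kappa+1)\delta .
\]
These sections lift to $\cJ_{i-1}[2\kappa]\subset P_{2\kappa}$, since $H^1(\cJ_i(2\kappa))=0$. Therefore $\dim P_{2\kappa}/\cI(Z)_{2\kappa}\ge(\kappa+1)\delta$, and Lemma~\ref{lem:curve} applies with $l=2\kappa$.
\end{proof}

\begin{theorem}\label{thm:linear}
Assume that real points are Zariski dense in every component of $\cV_\CC(I)$ of dimension at least $2$. If
\[
d\ge t+3(n+1)D+2
\]
and $\sigma^*\in\cL_{2d}(\pm\hh)$ is generic, then $\ann_t(\sigma^*)=(\sqrt[\R]{I})_t$. In particular $\beta\le d^*\le\beta+3(n+1)D+2$.
\end{theorem}

\begin{proof}
The hypothesis says that $m\le1$. A curve $Z\subset V$ with $Z\not\subset W$ is then a component of $V$, and its real points lie in the finite set $Z\cap W$. So $e_\Sigma\le1+2\kappa$ by Proposition~\ref{prop:curve}, and we apply Theorem~\ref{thm:main}.
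\end{proof}

For $t=O(nD)$, the moment matrix at this order has $\binom{n+d}{n}\le(O(D))^n$ rows.

\begin{remark}
Suppose that $\dim V\le1$ and $D\ge2$, and let $S$ be cut out in $V\cap\R^n$ by $r$ inequalities $g_i\ge0$ of degree at most $D$. As in \cite[\S2]{BM}, the $S$-radical of $I$ is the intersection with $P$ of the real radical of $(\hh,g_1-y_1^2,\dots,g_r-y_r^2)$. This ideal still has dimension at most $1$. So the $S$-radical is recovered in degree $t$ at order $t+3(n+r+1)D+2$.
\end{remark}

\subsection{Binomial ideals}

In the next class the non-real part can have any dimension. The proof uses the description of binomial varieties by lattices \cite{ES}; see \cite{BGN} for their real radicals.

\begin{theorem}\label{thm:binomial}
If every $h_i$ has at most two terms, then $e\le nD$. Hence $\ann_t(\sigma^*)=(\sqrt[\R]{I})_t$ for generic $\sigma^*\in\cL_{2d}(\pm\hh)$ and $d\ge t+(n^2+n+1)D+1$.
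\end{theorem}

\begin{proof}
Let $Z\subset V$ be a subvariety with $Z\not\subset W$, and let $S=\{i\mid x_i\notin\cI(Z)\}$. Let $T$ be the torus of points whose nonzero coordinates are those in $S$. Then $Z\cap T$ is dense in $Z$, so no $h_i$ restricts to a single nonzero term on $T$. Thus $V\cap T$ is defined by equations $x^{u_j}=c_j$ with $u_j\in\Z^S$ and $c_j\in\R^*$. The positive and negative parts of the $u_j$ satisfy $|u_j^\pm|_1\le D$.

Let $\Lambda$ be the intersection of $\Z^S$ with the $\Q$-span of the $u_j$. After reordering, $u_1,\dots,u_r$ is a basis of this span, with $r\le n$. The lattice $\Lambda$ is generated by its elements of the form $u=\sum_{j\le r}\theta_ju_j$ with $0\le\theta_j\le1$. They satisfy $|u^\pm|_1\le nD$. Each $x^u$ is algebraic over $\R$ in the function field of $Z$, because one of its powers is a real constant.

Suppose that all these $x^u$ are real constants. Then there is a character $c\colon\Lambda\to\R^*$ with
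\[
Z\cap T\subset T_c:=\{x\in T\mid x^u=c(u)\ \ \forall u\in\Lambda\}\subset V .
\]
Since $\Lambda$ is a direct summand of $\Z^S$, the variety $T_c$ is isomorphic over $\R$ to a split torus. Its real points are dense, which gives $Z\subset W$, a contradiction.

So one of these $x^u$ satisfies $(x^u-a)^2+b^2=0$ with $a,b\in\R$ and $b\ne0$. Then
\[
(x^{u^+}-a\,x^{u^-})^2+(b\,x^{u^-})^2\in\cI(Z)
\]
is a relation of degree $nD$. Hence $e\le nD$ and $e_\Sigma\le n^2D$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The general case and Hilbert's 17th problem}

Let $\mathsf M(n,D)$ be the least $d$ such that $J_D\subset\cN_d$ for every system $\hh\subset P_D$ in $n$ variables. Let $\mathsf H(n,D)$ be the least $k$ such that every $f\in P_{2D}$ which is nonnegative on $\R^n$ satisfies
\begin{equation}\label{eq:h17}
f\sum_ib_i^2=\sum_ia_i^2
\end{equation}
for some $a_i\in P$ and some $b_i\in P_k$, with the $b_i$ not all zero. This number is finite \cite{LPR}.

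\begin{theorem}\label{thm:h17}
For all $n,D\ge1$,
\[
\mathsf M(n,D)\le\mathsf H(n,D+1)+2D+2\qquad\text{and}\qquad\mathsf H(n,D)\le D\cdot\mathsf M(n+1,2D).
\]
In particular, $\mathsf M$ is bounded by a polynomial in $n$ and $D$ if and only if $\mathsf H$ is.
\end{theorem}

\begin{proof}
Put $k=\mathsf H(n,D+1)$ and $d=k+2D+2$. Let $\sigma\in\cL_{2d}(\pm\hh)$ and $g\in J_D$, and define
\[
N=\{p\in P_k\mid gp\in\ann_d(\sigma)\}.
\]
We must show that $1\in N$. For $u\in P_{2D+2}$, consider the quadratic form $Q_u(p)=\sigma(ug^2p^2)$ on $P_k$. The polynomial $u$ is a sum of products $u'u''$ with $u',u''\in P_{D+1}$. For $p\in N$ we have $gpu'\in\ann_d(\sigma)$ by Lemma~\ref{lem:ideal}. Hence $N$ lies in the kernel of $Q_u$, and we regard $Q_u$ as a form on $P_k/N$.

The same lemma gives $Q_{h_i^2}=0$. The form $Q_{g^2}$ is positive definite. Indeed, if $Q_{g^2}(p)=0$, then $g^2p\in\ann_d(\sigma)$, so that $\sigma(g^2p\cdot p)=0$ and $p\in N$. For a large constant $\rho$, the polynomial
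\[
w=\rho g^2-(1+\|x\|^2)^{D+1}
\]
therefore has $Q_w$ positive definite. The set $\{w\ge0\}\subset\R^n$ is compact. On it $g$ has no zero, and so $\sum_ih_i^2>0$. For a large constant $\rho'$, the polynomial $f=\rho'\sum_ih_i^2-w$ is thus nonnegative on $\R^n$, while $Q_f=-Q_w$ is negative definite.

Take an identity \eqref{eq:h17} for $f$. Necessarily $a_i\in P_{k+D+1}$. For $y\in\R^n$, write $p^y(x)=p(x+y)$. Translating the identity gives
\[
\sum_iQ_{f^y}(b_i^y)=\sum_i\sigma\big((g\,a_i^y)^2\big)\ge0 .
\]
For $y$ near $0$ the form $Q_{f^y}$ is still negative definite on $P_k/N$, so all $b_i^y$ belong to $N$. Differentiating in $y$, we see that $N$ contains all partial derivatives of the $b_i$. One of them is a nonzero constant. This proves the first inequality.

For the second, let $f\in P_{2D}$ be nonnegative, let $h=z^2+f\in P[z]$, and put $d=\mathsf M(n+1,2D)$. The variable $z$ lies in the real radical of $(h)$, so $\sigma(z^2)=0$ for all $\sigma\in\cL_{2d}(\pm h)$. Since $z\notin(h)$, Lemma~\ref{lem:sep} shows that there is a relation $p_1,\dots,p_r$ of degree $d$ modulo $(h)$. Substituting $-f$ for $z^2$, we write $p_i\equiv a_i+b_iz$ with $a_i,b_i\in P_{Dd}$, not all zero. Then $\sum_ia_i^2=f\sum_ib_i^2$. The $b_i$ cannot all vanish, since the $a_i$ would then vanish too.
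\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The linear term is necessary}

We use a theorem of Grigoriev \cite{Gri} and Laurent \cite{Lau}; see \cite[\S1.1, \S2.1]{KuM} for this formulation. For every odd $N\ge3$ there is a positive functional $\tau$ on $\R[y_1,\dots,y_N]_{N-1}$ with $\tau(1)=1$, which vanishes on $\langle y_1^2-1,\dots,y_N^2-1,\ y_1+\dots+y_N\rangle_{N-1}$.

\begin{example}\label{ex:sharp}
Assume that $n(D-1)\ge3$, and let $N$ be the largest odd integer with $N\le n(D-1)$. Split the variables $y_j$ into $n$ blocks of sizes $N_i\le D-1$, and let $\ell_i(y)$ be the sum of the variables in block $i$. Consider
\[
h_i=\prod_{j=0}^{N_i}(x_i+N_i-2j)\quad(1\le i\le n),\qquad h_{n+1}=x_1+\dots+x_n .
\]
These polynomials have degree at most $D$. As $N$ is odd they have no common complex zero, so $\beta=e_\Sigma=0$.

For $i\le n$, the polynomial $h_i(\ell(y))$ vanishes on $\{\pm1\}^N$. It therefore lies in $\langle y_1^2-1,\dots,y_N^2-1\rangle_{\deg h_i}$. Hence $\sigma(p)=\tau(p(\ell(y)))$ defines an element of $\cL_{N-1}(\pm\hh)$ with $\sigma(1)=1$.

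Thus $1\notin\cN_d$ for $d\le(N-1)/2$. Recovering $J$ in degree $t=0$ requires $d\ge n(D-1)/2$, while Theorem~\ref{thm:main} shows that $d=(n+1)D+1$ suffices. Since $d\ge t$ is needed in any case, the bounds of Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:linear} are optimal up to an absolute constant factor.
\end{example}

\subsection{Certificates of exponential degree}

\begin{example}
This is the system of Lazard, Mora and Philippon, whose real certificates were studied in \cite{GV}. For $n\ge3$ and $D\ge2$, let
\[
\hh=\{x_1x_n-1,\ x_2-x_1^D,\ \dots,\ x_{n-1}-x_{n-2}^D,\ x_{n-1}^D\}.
\]
There is no complex solution. Suppose that $1+\sum_ja_j^2=\sum_iq_ih_i$. Substitute $x_i=\xi^{D^{i-1}}$ for $i<n$ and $x_n=1/\xi$, with $\xi>0$. Only the last equation is nonzero there, so $1\le q_n(x)\,\xi^{D^{n-1}}$. Letting $\xi\to0$ gives $\deg q_n\ge D^{n-1}$.

So the proof of Theorem~\ref{thm:BM} through the Real Nullstellensatz needs an order of at least $D^{n-1}/2$. By Theorem~\ref{thm:main}, the order $(n+1)D+1$ suffices for this system, and for every system without complex solutions.
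\end{example}

\subsection{Limitations}

Theorem~\ref{thm:main} holds for every ideal, but we have bounded $e$ by a polynomial in $n$ and $D$ only when $m\le1$ or when the equations are binomials. We neither prove nor disprove a polynomial bound on the order for arbitrary ideals. By Theorem~\ref{thm:h17}, the case $t=D$ of this question is equivalent to a polynomial degree bound in Hilbert's 17th problem. We also do not know whether the factor $m+1$ in Theorem~\ref{thm:main}(iii) is needed. Finally, all results concern exact annihilators, and they do not estimate the precision required from a numerical solver.

\end{document}
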